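\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[thm]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand\inner[2]{\langle #1,#2\rangle}

\begin{document}
\title{Convex exponents in Hardy's uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy's uncertainty principle on phase space is extended from ellipsoids to
arbitrary convex bodies, with the sharp constant. If the Wigner function of a
nonzero positive operator is bounded above by $Ce^{-2\pi\|z\|_K^2}$, then the
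Ekeland--Hofer--Zehnder capacity of $K$ is at least $\pi$. In the case of
equality the operator has a Gaussian tensor factor. The body $K$ need not be
smooth or symmetric, and the same bound on the capacity holds for the
short-time Fourier transform with any window. The proof passes from a
Robertson--Schr\"odinger inequality for the Laplace transform of the operator
to an isoperimetric inequality for loops. Two examples show that the result
does not reduce to the known case of ellipsoids.
\end{abstract}
\maketitle

\section{Introduction}

The Wigner distribution of $\psi\in L^2(\R^d)$ is the function
\[
W\psi(x,\omega)=\int_{\R^d}\psi\Big(x+\frac t2\Big)
\overline{\psi\Big(x-\frac t2\Big)}e^{-2\pi i\omega\cdot t}\,dt
\]
of $z=(x,\omega)\in\R^{2d}$. Hardy's theorem \cite{Hardy} limits how fast it
can decay. Versions of that theorem on phase space were proved by Gr\"ochenig
and Zimmermann \cite{GZ} and by Bonami, Demange and Jaming \cite{BDJ}. De
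Gosson and Luef \cite{GL1} found its geometric form: if $\psi\neq0$ and
$W\psi\le Ce^{-2\pi Q}$ for a positive definite quadratic form $Q$, then the
ellipsoid $\{Q\le1\}$ has symplectic capacity at least $\pi$. Here and below
$\hbar=1/2\pi$.

Capacities are defined for all convex sets, so one expects the same to hold
for convex exponents. This is the subject of \cite[Sec.~5.2]{GL2}, where
proposition 12 asserts such a bound for uniformly convex $Q$. Convexity alone
cannot suffice, however, since the constant $C$ absorbs any change of $Q$ on a
bounded set. For instance, the standard Gaussian satisfies the estimate for the
smooth, uniformly convex exponents
$Q(z)=\frac12|z|^2+M(\sqrt{1+|z|^2}-1)$, whose sublevel sets shrink to a point
as $M\to\infty$. The question becomes meaningful when $Q$ is homogeneous of
degree two, that is, when $Q=\|\cdot\|_K^2$ for the gauge of a convex body $K$.
Exponents of this kind also occur in a conjecture of de Gosson \cite{G} on
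separate bounds for $\psi$ and $\hat\psi$. To our knowledge, the capacity bound
for general $K$ has remained open.

We prove it for the Ekeland--Hofer--Zehnder capacity $c(K)$, the least action
of a closed characteristic on $\partial K$. By theorem \ref{thm:main},
\[
\psi\ne0,\quad W\psi(z)\le C(1+|z|)^Ne^{-2\pi\|z\|_K^2}
\qquad\Longrightarrow\qquad c(K)\ge\pi
\]
for every convex body $K$ with the origin in its interior. The theorem covers
mixed states, and it includes the endpoint part of Hardy's theorem: if
$c(K)=\pi$, then after a metaplectic transformation $\psi$ is, in one variable,
a Gaussian times a polynomial of degree at most $N/2$. Werner's convolution of
operators \cite{Werner} transfers the capacity bound to the short-time Fourier
transform. For $d\geq 2$ we do not obtain the bound for the Gromov width, which
may be smaller than $c(K)$.

The proof has two steps. In section \ref{sec:laplace} we show that the Hessian
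of the logarithm of the Laplace transform of a Wigner function satisfies the
Robertson--Schr\"odinger inequality at every point. In section \ref{sec:iso} we
show that this local condition forces a sharp isoperimetric inequality, which
is the capacity bound in Clarke's dual form.

Finally, section \ref{sec:examples} compares the theorem with the case of
ellipsoids. There are bodies that admit a state although they contain no
ellipsoid of capacity $\pi$. There are also bodies that the theorem excludes
although no surrounding ellipsoid and no planar marginal does so.

\section{Prerequisites}

\subsection{Notation and conventions}
The symplectic form on $\R^{2d}$ is
$\sigma(z,z')=\omega\cdot x'-\omega'\cdot x$, extended bilinearly to $\C^{2d}$.
The symplectic Fourier transform is
$\F_\sigma f(z)=\int f(z')e^{-2\pi i\sigma(z,z')}\,dz'$. We use the symmetric
time-frequency shifts
$U(z)\psi(t)=e^{-\pi ix\cdot\omega}e^{2\pi i\omega\cdot t}\psi(t-x)$, which
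satisfy
\[
U(z)U(z')=e^{\pi i\sigma(z,z')}U(z+z').
\]
The short-time Fourier transform has modulus
$|V_\phi\psi(z)|=|\inner{\psi}{U(z)\phi}|$. We write $\psi\otimes\phi$ for the
operator $\inner{\cdot}{\phi}\psi$, and $S\boxtimes T$ for the tensor product
of two operators. The parity operator is $P\psi(t)=\psi(-t)$. The standard
Gaussian is $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, and
$\varphi_0,\varphi_1,\dots$ are the corresponding normalized Hermite functions
on $\R$. The letter $C$ denotes constants that may change from line to line.

\subsection{Wigner functions and convolutions of operators}
Let $S$ and $T$ be trace class operators on $L^2(\R^d)$. The
\emph{Fourier--Wigner transform} and the \emph{Wigner function} of $S$ are
\[
\F_WS(z)=\tr(U(-z)S),\qquad W_S=\F_\sigma\F_WS.
\]
The function $W_S$ is bounded, continuous and square integrable. It is real if
$S$ is self-adjoint, and $W_{\psi\otimes\psi}=W\psi$. For the Gaussian,
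$\F_W(\varphi\otimes\varphi)=e^{-\pi|z|^2/2}$ and
$W\varphi=2^de^{-2\pi|z|^2}$. For each linear symplectic map $A$ there is a
metaplectic operator $\mu(A)$ with $W_{\mu(A)^*S\mu(A)}=W_S\circ A$. See
\cite{Folland} for these facts.

The convolution of $S$ and $T$ is the function
$S*T(z)=\tr(SU(z)PTPU(z)^*)$. It is nonnegative when $S$ and $T$ are positive,
and $(\psi\otimes\psi)*(P\phi\otimes P\phi)=|V_\phi\psi|^2$. The next result is
due to Werner \cite{Werner}. Detailed proofs are in \cite[Secs.~4 and 6]{LS}.

\begin{prop}\label{prop:werner}
The function $S*T$ is integrable, its integral is $\tr(S)\tr(T)$, and
$\F_\sigma(S*T)=\F_W(S)\F_W(T)$. In particular $S*T=W_S*W_T$.
\end{prop}

The \emph{Husimi function} of $S$ is $H_S=S*(\varphi\otimes\varphi)$.

\subsection{The capacity of a convex body}
A \emph{convex body} will be a compact convex set $K\subset\R^{2d}$ with the
origin in its interior. Its gauge and its symplectic support function are
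\[
\|z\|_K=\inf\{r>0:z\in rK\},\qquad h_K(v)=\max_{z\in K}\sigma(v,z),
\]
so that $\sigma(v,z)\le h_K(v)\|z\|_K$. On convex bodies the Ekeland--Hofer and
Hofer--Zehnder capacities have a common value $c(K)$. It equals $\pi$ for the
unit ball, and it is the area of $K$ when $d=1$ \cite{HZ}.

By a \emph{loop} we mean a $2\pi$-periodic, absolutely continuous map
$\gamma:\R\to\R^{2d}$ with locally square integrable derivative. We only need
the following form of Clarke's dual action principle, for which we refer to
\cite[Prop.~2.1]{AO}.

\begin{prop}\label{prop:clarke}
For every convex body $K$,
\[
c(K)=\pi\min\Big\{\int_0^{2\pi}h_K(\gamma')^2\,dt:\
\gamma\text{ a loop},\ \int_0^{2\pi}\sigma(\gamma,\gamma')\,dt=1\Big\}.
\]
For a minimizing loop, $h_K(\gamma')$ is constant almost everywhere.
\end{prop}

In \cite{AO} the formula is stated for smooth $K$ and the Euclidean support
function. The latter differs from $h_K$ by a linear symplectic map, and the
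sign of $\sigma$ plays no role because $\gamma(t)$ may be replaced by
$-\gamma(-t)$. The formula extends to all $K$, since both sides are monotone
and homogeneous of degree two in $K$. The minimum is attained by weak
compactness. The last statement follows by reparametrizing by $h_K$-length and
using the Cauchy--Schwarz inequality.

\section{A Laplace transform for operators}\label{sec:laplace}

Throughout this section $S$ is a nonzero positive trace class operator and $K$
is a convex body such that, for some $N\ge0$,
\begin{equation}\label{eq:decay}
W_S(z)\le C(1+|z|)^Ne^{-2\pi\|z\|_K^2},\qquad z\in\R^{2d}.
\end{equation}
Nothing is assumed about the negative part of $W_S$. We therefore reach its
Laplace transform through the Husimi function.

\begin{lem}\label{lem:laplace}
The function $\F_WS$ extends to an entire function $\chi$ on $\C^{2d}$, and
$\chi(2iv)>0$ for $v\in\R^{2d}$. The smooth function
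$u(v)=\frac1{4\pi}\log\chi(2iv)$ satisfies
\begin{gather}
\int H_S(z)e^{4\pi\sigma(v,z)}\,dz=e^{4\pi u(v)+2\pi|v|^2},\label{eq:husimi}\\
u(v)\le\tfrac12h_K(v)^2+C\log(2+|v|).\label{eq:growth}
\end{gather}
\end{lem}

\begin{proof}
Let $G$ be the right side of \eqref{eq:decay}. Proposition \ref{prop:werner}
gives $0\le H_S\le G*W\varphi$. We have
$\int W\varphi(z)e^{4\pi\sigma(v,z)}\,dz=e^{2\pi|v|^2}$, and
\begin{align*}
\int G(z)e^{4\pi\sigma(v,z)}\,dz
&\le Ce^{2\pi h_K(v)^2}\int(1+|z|)^Ne^{-2\pi(\|z\|_K-h_K(v))^2}\,dz\\
&\le C(1+|v|)^{N+2d}e^{2\pi h_K(v)^2}.
\end{align*}
So $H_S$ has all exponential moments, and $\F_\sigma H_S$ is entire. By
proposition \ref{prop:werner}, the function
$\chi(\zeta)=e^{\pi\zeta\cdot\zeta/2}\F_\sigma H_S(\zeta)$ extends $\F_WS$.
The left side of \eqref{eq:husimi} is $\F_\sigma H_S(2iv)$, and it is positive
because $\int H_S=\tr(S)>0$. This gives $\chi(2iv)>0$ and \eqref{eq:husimi}.
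The estimate above then gives \eqref{eq:growth}.
\end{proof}

We call a convex function $u:\R^{2d}\to\R$ \emph{admissible} if
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}u(v+a\cos t+b\sin t)\,dt\ge u(v)+\tfrac12\sigma(a,b)
\end{equation}
for all $v,a,b\in\R^{2d}$. At a point $v$ near which $u$ is $C^2$, Taylor's
formula turns \eqref{eq:mean} into
\begin{equation}\label{eq:hessian}
D^2u(v)(a,a)+D^2u(v)(b,b)\ge2|\sigma(a,b)|.
\end{equation}
This is the Robertson--Schr\"odinger inequality for the matrix $D^2u(v)$. The
Gaussian has $u(v)=\frac12|v|^2$.

\begin{prop}\label{prop:admissible}
The function $u$ in lemma \ref{lem:laplace} is admissible.
\end{prop}

\begin{proof}
Consider the kernel
\[
k(\zeta,\zeta')=e^{-\pi i\sigma(\bar\zeta,\zeta')}\chi(\bar\zeta-\zeta')
=\sum_{\alpha,\beta}k_{\alpha\beta}\,\bar\zeta^{\alpha}\zeta'^{\beta},
\qquad\zeta,\zeta'\in\C^{2d}.
\]
For real arguments it equals $\tr(SU(\zeta)^*U(\zeta'))$, so it is positive
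semidefinite on $\R^{2d}$. The Taylor coefficients are limits of difference
quotients at real points, so the matrix $(k_{\alpha\beta})$ is positive
semidefinite. Hence $k$ is positive semidefinite on all of $\C^{2d}$.

For real $w$ and $v$ we have
\[
k(w-iv,w-iv)=\exp\big(4\pi u(v)-2\pi\sigma(w,v)\big)>0.
\]
By the Cauchy--Schwarz inequality,
\[
\log k(\zeta,\zeta)=\max_{\eta\in\C^{2d}}
\big(2\log|k(\eta,\zeta)|-\log k(\eta,\eta)\big),
\]
so this continuous function of $\zeta$ is plurisubharmonic. We restrict it to
the complex line
\[
\zeta=-iv-(s+it)(b+ia)=(ta-sb)-i(v+sa+tb).
\]
Up to a linear function of $(s,t)$, the restriction is $4\pi$ times
\[
u(v+sa+tb)-\tfrac12\sigma(a,b)(s^2+t^2).
\]
This function is therefore subharmonic. Its mean value inequality on the unit
circle is \eqref{eq:mean}, and the case $b=0$ shows that $u$ is convex.
\end{proof}

\begin{rem}
At $v=0$, inequality \eqref{eq:hessian} is the classical condition on the
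covariance matrix of a state, which Narcowich \cite{Narcowich} obtained from
the same kernel. Logarithmic convexity of exponential moments has been used
for Hardy's theorem in \cite{CEKPV}.
\end{rem}

Next we pass to the Phragm\'en--Lindel\"of indicator. From now on
\emph{homogeneous} means $q(rv)=r^2q(v)$ for $r\ge0$.

\begin{lem}\label{lem:indicator}
The function $q(v)=\limsup_{R\to\infty}R^{-2}u(Rv)$ is homogeneous and
admissible, and $0\le q\le\frac12h_K^2$.
\end{lem}

\begin{proof}
The bounds follow from \eqref{eq:growth} and from the fact that $u$ has an
affine minorant. Homogeneity is clear, and an upper limit of convex functions
is convex. The functions $R^{-2}u(R\,\cdot)$ satisfy \eqref{eq:mean}, and for
$R\ge1$ they are uniformly bounded above on compact sets. By Fatou's lemma
their upper limit satisfies \eqref{eq:mean} too.
\end{proof}

\section{An isoperimetric inequality}\label{sec:iso}

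In this section $q\ge0$ is any homogeneous admissible function, and
$h=\sqrt{2q}$. We do not assume that $q$ is even. We say that $q$ is
\emph{regular} if it is smooth and strictly positive away from the origin.

\begin{lem}\label{lem:regular}
There are regular homogeneous admissible functions $q_j$ that converge to $q$
uniformly on the unit sphere.
\end{lem}

\begin{proof}
Let $(f_j)$ be a smooth nonnegative approximate identity on the compact group
of orthogonal symplectic matrices, and put
$q_j(v)=\int q(Av)f_j(A)\,dA+|v|^2/j$. Condition \eqref{eq:mean} is preserved
by linear symplectic maps, by averaging, and by adding a convex function. The
group acts transitively on the sphere, so $q_j$ is smooth away from the origin.
\end{proof}

For the Euclidean norm, the next lemma expresses that the radial and the
angular part of a velocity are orthogonal. We write $r_+=\max(r,0)$.

\begin{lem}\label{lem:pythagoras}
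If $q$ is regular, then for all $a\neq0$ and all $b$,
\[
\big(Dh(a)b\big)_+^2+\frac{\sigma(a,b)^2}{h(a)^2}\le h(b)^2.
\]
\end{lem}

\begin{proof}
By continuity we may assume that $a$ and $b$ are linearly independent. Put
$p=a+\tau b$ and $y(\tau)=h(p)$, and let $B=D^2q(p)$. By homogeneity,
\[
B(p,p)=y^2,\qquad B(p,b)=yy',\qquad B(b,b)=yy''+y'^2.
\]
Apply \eqref{eq:hessian} to the vectors $\lambda p$ and
$\lambda^{-1}(b+\kappa p)$, and minimize over $\lambda>0$ and $\kappa\in\R$.
This gives $B(p,p)B(b,b)-B(p,b)^2\ge\sigma(p,b)^2$, that is,
\[
y^3y''\ge\sigma(a,b)^2.
\]
In particular $y$ is convex. The function $E=y'^2+\sigma(a,b)^2y^{-2}$ has
derivative $2y'(y''-\sigma(a,b)^2y^{-3})$, so it is nondecreasing wherever
$y'\ge0$. As $\tau\to\infty$ we have $y\to\infty$ and
$y'=Dh(b+a/\tau)b\to h(b)$, so $E\to h(b)^2$.

Let $\tau_0$ be the first point at which $y$ attains its minimum on
$[0,\infty)$. Then $y'\ge0$ on $[\tau_0,\infty)$, and hence
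$E(\tau_0)\le h(b)^2$. Since $y'(\tau_0)=y'(0)_+$ and $y(\tau_0)\le y(0)$, the
lemma follows.
\end{proof}

Lemma \ref{lem:pythagoras} controls the radial speed only when the curve moves
outwards. This is enough for Dido's problem, because the distance from the
starting point increases along a semicircle.

\begin{prop}\label{prop:dido}
Let $\gamma:[0,\pi]\to\R^{2d}$ be absolutely continuous, with $\gamma(0)=0$ and
$\gamma'\in L^2$. Then
\[
\int_0^\pi\sigma(\gamma,\gamma')\,dt\le\int_0^\pi h(\gamma')^2\,dt.
\]
If equality holds, then $\sigma(\gamma,\gamma')=\kappa(1-\cos t)$ almost
everywhere, for some constant $\kappa$.
\end{prop}

\begin{proof}
Take $q_j$ from lemma \ref{lem:regular} and put
\[
h_j=\sqrt{2q_j},\qquad r_j=h_j\circ\gamma,\qquad
R_j(t)=\int_0^t(r_j')_+,\qquad g=\sigma(\gamma,\gamma').
\]
The functions $r_j$ are absolutely continuous, and $0\le r_j\le R_j$. They
converge uniformly to $r=h\circ\gamma$, so they are bounded by some $M>0$. At
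almost every point where $\gamma\ne0$, lemma \ref{lem:pythagoras} gives
\[
h_j(\gamma')^2\ge R_j'^2+\frac{g^2}{r_j^2}
=R_j'^2+g-\frac{r_j^2}4+\frac{(g-r_j^2/2)^2}{r_j^2}.
\]
On the set where $\gamma=0$, the functions $g$, $r_j$ and $R_j'$ vanish almost
everywhere. Therefore
\begin{equation}\label{eq:deficit}
\int_0^\pi\big(h_j(\gamma')^2-g\big)\ge
\int_0^\pi\Big(R_j'^2-\frac{R_j^2}4\Big)
+\int_0^\pi\frac{R_j^2-r_j^2}4
+\frac1{M^2}\int_0^\pi\Big(g-\frac{r_j^2}2\Big)^2.
\end{equation}
Expand $R_j=\sum_{k\ge0}c_{jk}\sin((k+\frac12)t)$. Since $R_j(0)=0$, the first
term on the right equals $\frac\pi2\sum_k(k^2+k)c_{jk}^2$. So all three terms
are nonnegative, and the inequality follows as $j\to\infty$.

In the case of equality all three terms tend to zero. The second shows that
$R_j\to r$ in $L^2$, because $(R_j-r_j)^2\le R_j^2-r_j^2$. The first then shows
that $r$ is a multiple of $\sin(t/2)$. The third gives $g=r^2/2$, which is a
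multiple of $1-\cos t$.
\end{proof}

We now cut a loop into two halves, as is customary in proofs of the planar
isoperimetric inequality such as \cite{Lax}. Each half is measured from its own
initial point, and for this reason no symmetry of $h$ is needed.

\begin{thm}\label{thm:iso}
Every loop $\gamma$ satisfies
\[
\int_0^{2\pi}\sigma(\gamma,\gamma')\,dt\le\int_0^{2\pi}h(\gamma')^2\,dt.
\]
If equality holds and $h(\gamma')=1$ almost everywhere, then
\begin{equation}\label{eq:sine}
\sigma(\gamma'(s),\gamma'(t))=\sin(t-s)\qquad\text{for almost all }(s,t).
\end{equation}
\end{thm}

\begin{proof}
For any $s$ we have
\[
\int_0^{2\pi}\sigma(\gamma,\gamma')
=\int_s^{s+\pi}\sigma(\gamma-\gamma(s),\gamma')
+\int_{s+\pi}^{s+2\pi}\sigma(\gamma-\gamma(s+\pi),\gamma'),
\]
since the additional terms $\sigma(\gamma(s),\gamma(s+\pi))$ and
$\sigma(\gamma(s+\pi),\gamma(s))$ cancel. Applying proposition \ref{prop:dido}
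to both halves proves the inequality.

If equality holds, then it holds for both halves and for every $s$. Thus
\[
\sigma(\gamma(t)-\gamma(s),\gamma'(t))=\kappa(s)(1-\cos(t-s))
\]
for almost every $t\in(s,s+\pi)$. Integration in $t$ gives
$\pi\kappa(s)=\int_s^{s+\pi}h(\gamma')^2=\pi$, so $\kappa(s)=1$. By Fubini's
theorem and continuity in $s$, for almost every $t$ the identity holds for all
$s\in(t-\pi,t)$. Differentiation in $s$ gives \eqref{eq:sine} for
$0<t-s<\pi$. The remaining pairs follow by antisymmetry and periodicity.
\end{proof}

\section{A generalization of Hardy's theorem}\label{sec:main}

We split a point of phase space as $z=(z_1,z')$, where $z_1=(x_1,\omega_1)$ and
$z'\in\R^{2d-2}$. Correspondingly, $L^2(\R^d)$ is the tensor product of
$L^2(\R)$ and $L^2(\R^{d-1})$, where the second factor is $\C$ if $d=1$.

\begin{thm}\label{thm:main}
Let $K\subset\R^{2d}$ be a convex body and let $N\ge0$. Suppose that $S$ is a
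nonzero positive trace class operator on $L^2(\R^d)$ with
\[
W_S(z)\le C(1+|z|)^Ne^{-2\pi\|z\|_K^2},\qquad z\in\R^{2d}.
\]
\begin{enumerate}
\item The capacity of $K$ satisfies $c(K)\ge\pi$.
\item If $c(K)=\pi$, then there are a linear symplectic map $A$, an integer
$m\le N/2$ and trace class operators $S_{jk}$ on $L^2(\R^{d-1})$ such that
\[
\mu(A)^*S\mu(A)=\sum_{j,k=0}^m(\varphi_j\otimes\varphi_k)\boxtimes S_{jk}.
\]
In particular, $W_S(Az)=2e^{-2\pi|z_1|^2}W_{S_{00}}(z')$ if $N<2$.
\end{enumerate}
\end{thm}

\begin{proof}
By lemma \ref{lem:indicator} there is a homogeneous admissible function
$q=\frac12h^2$ with $0\le h\le h_K$. For every loop, theorem \ref{thm:iso}
gives
\[
\int_0^{2\pi}\sigma(\gamma,\gamma')\,dt\le\int_0^{2\pi}h(\gamma')^2\,dt
\le\int_0^{2\pi}h_K(\gamma')^2\,dt.
\]
Part (1) now follows from proposition \ref{prop:clarke}. Part (2) is proved in
appendix \ref{app:equality}.
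\end{proof}

\begin{rem}
\begin{enumerate}
\item The constant $\pi$ and the bound $m\le N/2$ are both attained when $K$ is
the unit ball and $S$ is the projection onto a Hermite function.
\item Part (1) remains true if $W_S\le Ce^{-2\pi Q}$ for any function $Q$ with
$\liminf_{|z|\to\infty}Q(z)/\|z\|_K^2\ge1$. To see this, apply it to
$(1+\epsilon)K$.
\item Since $c$ is a capacity, $K$ has no symplectic embedding, linear or not,
into a cylinder $\{|z_1|<r\}$ with $r<1$. For $d=1$ the theorem says that $K$
has area at least $\pi$.
\item For $d\ge2$ we do not know whether the Gromov width of $K$ must be at
least $\pi$. This does not follow from part (1), as the two capacities can
differ on convex bodies \cite{HO}.
\end{enumerate}
\end{rem}

\subsection{Hardy's theorem for the short-time Fourier transform}
The next lemma is the familiar description of a balanced beam splitter.

\begin{lem}\label{lem:splitter}
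If $S$ and $T$ are nonzero positive trace class operators, then
$2^d(S*T)(\sqrt2z)$ is the Wigner function of a nonzero positive trace class
operator.
\end{lem}

\begin{proof}
Define a self-adjoint unitary operator on $L^2(\R^d\times\R^d)$ by
$\mathcal RF(s,t)=F\big(\frac{s+t}{\sqrt2},\frac{s-t}{\sqrt2}\big)$. Let $B$ be
the partial trace of $\mathcal R(S\boxtimes T)\mathcal R$ over the second
factor. It is positive, with trace $\tr(S)\tr(T)$. Since
$\mathcal R(U(z)\boxtimes I)\mathcal R=U(z/\sqrt2)\boxtimes U(z/\sqrt2)$,
proposition \ref{prop:werner} gives
\[
\F_WB(z)=\F_WS(z/\sqrt2)\,\F_WT(z/\sqrt2)=\F_\sigma(S*T)(z/\sqrt2).
\]
Applying $\F_\sigma$ completes the proof.
\end{proof}

\begin{thm}\label{thm:stft}
Let $K$ be a convex body, and let $\psi,\phi\in L^2(\R^d)$ be nonzero functions
with
\[
|V_\phi\psi(z)|^2\le C(1+|z|)^Ne^{-\pi\|z\|_K^2}.
\]
Then $c(K)\ge\pi$. If $c(K)=\pi$ and $N<2$, then
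$|V_\phi\psi(Az)|^2=e^{-\pi|z_1|^2}F(z')$ for a linear symplectic map $A$ and
some function $F$. The same holds with $|V_\phi\psi|^2$ replaced by $S*T$, for
any nonzero positive trace class operators $S$ and $T$.
\end{thm}

\begin{proof}
The function $|V_\phi\psi|^2$ is a convolution of two positive operators of
rank one. Apply theorem \ref{thm:main} to the operator given by lemma
\ref{lem:splitter}.
\end{proof}

\section{Comparison with ellipsoids}\label{sec:examples}

One might try to prove theorem \ref{thm:main} by inscribing an ellipsoid of
capacity $\pi$ in $K$, such as the John ellipsoid considered in
\cite[Cor.~13]{GL2}. The first example shows that there need not be one.

\begin{exmp}[A triangle]
Let $d=1$ and identify $\R^2$ with $\C$. The canonical product
$G(w)=\prod_{k\ge1}(1+wk^{-3/2})$ has order $2/3$, and its indicator is
$\pi\cos(2\vartheta/3)/\sin(2\pi/3)$ for $|\vartheta|\le\pi$
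\cite[Lecture 12]{Levin}. Put $F(z)=G(\delta z^3)$, where
$2\delta^{2/3}/\sin(2\pi/3)=1/20$. Let $\alpha\in[0,\pi/3]$ be the angle
between $z$ and the nearest of the three rays with arguments $\pm\pi/3$ and
$\pi$. The uniform upper bound by the indicator gives, for each $\epsilon>0$,
\[
|F(z)|^2\le C_\epsilon
\exp\Big(\pi|z|^2\Big(\frac{\cos(2\pi/3-2\alpha)}{20}+\epsilon\Big)\Big).
\]
So $F$ is the Bargmann transform of some $\psi\neq0$, and
$|V_\varphi\psi(z)|^2=|F(z)|^2e^{-\pi|z|^2}$.

The cosine in the exponent is negative for $\alpha<\pi/12$, and
$\sin^2\alpha>1/20$ for $\alpha\ge\pi/12$. By compactness there are
$\epsilon>0$ and $r<1$ such that
\[
1-\frac{\cos(2\pi/3-2\alpha)}{20}-\epsilon\ge\frac{\cos^2\alpha}{r^2},
\qquad0\le\alpha\le\pi/3.
\]
Now $|z|\cos(\alpha)/r$ is the gauge of an equilateral triangle $K$ with
inradius $r$. Hence $|V_\varphi\psi|^2\le Ce^{-\pi\|z\|_K^2}$, and lemma
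\ref{lem:splitter} yields a nonzero positive operator that satisfies
\eqref{eq:decay} with $N=0$. But the largest ellipse in $K$ is the incircle,
whose area is less than $\pi$.
\end{exmp}

In the other direction, one can exclude a body by enclosing it in an ellipsoid
of capacity less than $\pi$. More generally, one can integrate \eqref{eq:decay}
over the symplectic complement of a plane and use the theory for $d=1$. The
second example shows that theorem \ref{thm:main} is stronger than both tests.
The configuration of vectors is due to Berezovik \cite{Berezovik}.

\begin{exmp}[A polytope in $\R^4$]
There is a basis $w_1,\dots,w_4$ of $\R^4$ with $\sigma(w_i,w_j)=1$ for $i<j$,
since this antisymmetric matrix is nonsingular. With $w_5=-w_1+w_2-w_3+w_4$ the
same relation holds for $1\le i<j\le5$. Let $\kappa=6/5$ and
\[
K=\{z\in\R^4:|\sigma(w_i,z)|\le\sqrt\kappa\ \text{ for }i=1,\dots,5\}.
\]
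By duality,
$h_K(v)=\sqrt\kappa\min\{\sum|\lambda_i|:v=\sum\lambda_iw_i\}$. It follows that
\begin{equation}\label{eq:pairs}
\kappa|\sigma(a,b)|\le h_K(a)h_K(b).
\end{equation}
Let $\gamma$ traverse the decagon with edges $w_1,\dots,w_5,-w_1,\dots,-w_5$,
spending time $\pi/5$ on each edge. Then $\int\sigma(\gamma,\gamma')=20$ and
$\int h_K(\gamma')^2\le50\kappa/\pi$. Hence $c(K)\le5\kappa/2=3<\pi$, and no
nonzero positive operator satisfies \eqref{eq:decay}.

Now let $E$ be any symplectic plane, and project $K$ onto $E$ along the
symplectic complement. The image is centrally symmetric, and its support
function is $h_K|_E$. Choose symplectic coordinates on $E$ in which its John
ellipse is a disc of radius $r$. By John's theorem \cite{John}, the origin lies
in the convex hull of the numbers $e^{2i\theta}$, where $re^{i\theta}$ runs
through the contact points. So two contact points satisfy
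$|\sin(\theta-\theta')|\ge\sqrt3/2$. This gives unit vectors $a,b\in E$ with
$h_K(a)=h_K(b)=r$ and $|\sigma(a,b)|\ge\sqrt3/2$. By \eqref{eq:pairs},
$r^2\ge\kappa\sqrt3/2>1$.

Thus every such projection of $K$ contains a centred ellipse of area greater
than $\pi$, and the corresponding marginal estimate is satisfied by a Gaussian.
The capacity of an ellipsoid is the area of one of its projections, so every
ellipsoid containing $K$ also has capacity greater than $\pi$.
\end{exmp}

\appendix
\section{Proof of part (2) of theorem \ref{thm:main}}\label{app:equality}

Assume that $c(K)=\pi$. By proposition \ref{prop:clarke} there is a loop with
$\int_0^{2\pi}\sigma(\gamma,\gamma')=2\pi$ and $h_K(\gamma')=1$ almost
everywhere. Both inequalities in the proof of part (1) are equalities for this
loop. So $h(\gamma')=1$ almost everywhere, and \eqref{eq:sine} holds.

\emph{Choice of coordinates.} The function $\gamma'$ is bounded and has mean
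zero. Write
\[
\gamma'(t)=e\cos t+f\sin t+n(t),
\]
where $n$ has no Fourier modes of order $0$ or $\pm1$. Let $L$ be the span of
the real Fourier coefficients of $n$. Comparing Fourier coefficients in
\eqref{eq:sine}, we find that $\sigma(e,f)=1$, that $\sigma$ vanishes on
$L\times L$, and that $L$ is $\sigma$-orthogonal to $e$ and $f$. For a linear
symplectic map $A$ we may replace $S$, $K$ and $\gamma$ by $\mu(A)^*S\mu(A)$,
$A^{-1}K$ and $A^{-1}\gamma$. So we may assume that $e,f$ is an orthonormal
basis of the plane $E=\{z'=0\}$, and then $L\subset\{z_1=0\}$. Let $u$ be the
function from lemma \ref{lem:laplace} for the new operator.

\emph{An estimate on the plane $E$.} The Poisson integral of $\gamma'$ on the
unit disc is
\[
p(\xi)=\xi_1e+\xi_2f+\tilde n(\xi),
\]
where $\tilde n$ takes values in $L$ and $|\tilde n(\xi)|\le C|\xi|^2$. In
particular $\sigma(\partial_1p,\partial_2p)=1$. For $R\ge2$ put
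$w(\xi)=u(Rp(\xi))-\frac12R^2|\xi|^2$. Since $p$ is harmonic,
\eqref{eq:hessian} gives
\[
\Delta w=R^2\big(D^2u(\partial_1p,\partial_1p)
+D^2u(\partial_2p,\partial_2p)-2\big)\ge0.
\]
The function $w$ is bounded. Its radial limits are
$u(R\gamma'(t))-\frac12R^2$ almost everywhere, and these are at most $C\log R$
by \eqref{eq:growth}. Therefore $w\le C\log R$ on the whole disc, with $C$
independent of $R$.

Given $v\in E$ with $|v|\ge2$, take $R=|v|^3$ and choose $\xi$ with
$R(\xi_1e+\xi_2f)=v$. Then $Rp(\xi)=v+O(1/|v|)$. As $u$ is convex and of at
most quadratic growth, its gradient grows at most linearly. Hence
$u(Rp(\xi))=u(v)+O(1)$, and we obtain
\begin{equation}\label{eq:plane}
u(v)\le\tfrac12|v|^2+C\log(2+|v|),\qquad v\in E.
\end{equation}

\emph{Finitely many Hermite functions.} Let $S_1$ be the partial trace of $S$
over $L^2(\R^{d-1})$, so that $H_{S_1}(z_1)=\int H_S(z_1,z')\,dz'$. By
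\eqref{eq:husimi} and \eqref{eq:plane} there is an $M$ with
\[
\int_{E}H_{S_1}(z_1)e^{4\pi\sigma(v,z_1)}\,dz_1\le C(1+|v|)^Me^{4\pi|v|^2},
\qquad v\in E.
\]
The right side is radial, so we may replace $H_{S_1}$ by its average over
rotations. This average is
\[
\sum_{k\ge0}p_k\frac{(\pi|z_1|^2)^k}{k!}e^{-\pi|z_1|^2},\qquad
p_k=\inner{S_1\varphi_k}{\varphi_k}\ge0.
\]
The function $e^{-\pi|z_1|^2+4\pi\sigma(v,z_1)}$ is $e^{4\pi|v|^2}$ times a
probability density whose mean has length $2|v|$. By Jensen's inequality the
$k$th term contributes at least $p_k(4\pi|v|^2)^ke^{4\pi|v|^2}/k!$ to the
integral. So $p_k=0$ when $2k>M$.

Let $m$ be the largest index with $p_m>0$. Since $S$ is positive, $p_k=0$
implies that $S((\varphi_k\otimes\varphi_k)\boxtimes I)=0$. Hence
\[
S=\sum_{j,k=0}^m(\varphi_j\otimes\varphi_k)\boxtimes S_{jk},
\]
where the operator $S_{mm}$ is positive and nonzero.

\emph{The degree.} The Wigner function of $\varphi_j\otimes\varphi_k$ is
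$e^{-2\pi|z_1|^2}$ times a polynomial of degree $j+k$. For $j=k=m$ the leading
term of this polynomial is $2(4\pi|z_1|^2)^m/m!$ \cite[Sec.~1.9]{Folland}. The
function $W_{S_{mm}}$ is positive at some point $z'$, because its convolution
with a Gaussian is nonnegative and not identically zero. For this $z'$, the
function $e^{2\pi|z_1|^2}W_S(z_1,z')$ is a polynomial in $z_1$ whose leading
term is a positive multiple of $|z_1|^{2m}$.

Since $n$ has mean zero, there is a $t$ with $h_K(\gamma'(t))=1$, $n(t)\in L$
and $\sigma(n(t),(0,z'))\ge0$. Let $y\in E$ be the unit vector with
$\sigma(e\cos t+f\sin t,y)=1$. For $z=(\rho y,z')$ with $\rho>0$ we get
\[
\|z\|_K\ge\sigma(\gamma'(t),z)\ge\rho.
\]
The hypothesis on $W_S$ now gives
$e^{2\pi\rho^2}W_S(\rho y,z')\le C(1+\rho)^N$ for all $\rho>0$. Therefore
$2m\le N$. \qed

\end{document}
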